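\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\zones}{\mathcal{Z}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Optimal Private Halfspace Counting\\ for All Database and Universe Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{halfspace counting}, a public set of $N$ points in $\R^d$ carries private weights of total at most $n$, and we must release the weight of every halfspace. Muthukrishnan and Nikolov found the optimal average error under $(\eps,\delta)$-differential privacy for constant $\eps,\delta$ and $n\approx N$. They asked what happens when $N\gg n$.

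Fix $d\ge2$ and let $\theta=\frac12-\frac1{2d}$. We show that for all $n$, $N$ and $\eps\le1$, the optimal \emph{worst-case} error under \emph{pure} $\eps$-differential privacy is
\[
\Theta\Big(\min\Big\{n,\ \frac{\min\{\eps n,N\}^{\theta}+\log N}{\eps}\Big\}\Big).
\]
For average error the term $\log N$ disappears. The bound $O(N^\theta/\eps)$ is attained in polynomial time, for every range space with shatter function $O(s^d)$. Under $(\eps,\delta)$-differential privacy we replace $\log N$ by $\log^*N\cdot\log^{O(1)}(n/\delta)$. The proofs rest on a conversion of covering bounds into mechanisms, a covering bound that loses no logarithmic factor, and two ways of shrinking the universe privately.
\end{abstract}

\section{Introduction}

An instance of \emph{range counting} consists of a universe $P$ of $N\ge2$ points, a family $\range$ of $m$ subsets of $P$ called ranges, and integer weights $x\in\Z^P$. The answer for a range $R$ is $x(R)=\sum_{p\in R}x_p$. In \emph{halfspace counting}, $P\subset\R^d$ and the ranges are cut out by halfspaces. Only the weights are private. If $x\ge0$ and $\|x\|_1\le n$, we call $x$ a \emph{database of size $n$}.

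The \emph{worst-case error} of a mechanism $M$, and its \emph{average error} for a public distribution $\nu$ on $\range$, are
\[
\sup_x\Big(\E\max_{R\in\range}\,(M_R(x)-x(R))^2\Big)^{1/2}
\qquad\text{and}\qquad
\sup_x\Big(\E\,\E_{R\sim\nu}(M_R(x)-x(R))^2\Big)^{1/2}.
\]
Throughout, $d\ge2$ is a fixed integer, $0<\eps\le1$, and $\theta=\frac12-\frac1{2d}$.

Muthukrishnan and Nikolov~\cite{MN}, who work with the squares of these errors and uniform $\nu$, gave an $(\eps,\delta)$-differentially private algorithm for halfspace counting with average error $O(N^\theta\sqrt{\log(1/\delta)}/\eps)$. They proved a lower bound of $\Omega(N^\theta)$ for constant privacy parameters. Three gaps remain. Their bound on worst-case error is larger by a factor $\sqrt{\log N}$. Their algorithm needs $\delta>0$. Finally, the bound is polynomial in the universe size, and they left open the case of a universe much larger than the database. We close all three gaps.

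\medskip\noindent$\bullet$ \emph{(Arbitrary weights)} In the setting of~\cite{MN}, both logarithmic factors can be removed.

\begin{theorem}\label{thm:dense}
Every range space with shatter function $O(s^d)$ has an $\eps$-differentially private mechanism with worst-case error $O(N^\theta/\eps)$ over all $x\in\Z^P$. It runs in time polynomial in $N$ and $\log(1/\eps)$.
\end{theorem}

The mechanism adds log-concave noise to $x$. We start from Laplace noise and tilt it repeatedly towards vectors of small discrepancy. Each tilt shrinks the part of the noise that is not yet under control, much as a partial coloring shrinks the set of uncolored points.\hfill$\blacksquare$

\medskip\noindent$\bullet$ \emph{(All database sizes)} Our main result determines the error in all three parameters.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $N\ge2$ and $\eps\le1$, the optimal worst-case error of $\eps$-differentially private halfspace counting on databases of size $n$, maximized over $N$-point sets $P\subset\R^d$, is
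\[
\Theta\Big(\min\Big\{n,\ \frac{\min\{\eps n,N\}^{\theta}+\log N}{\eps}\Big\}\Big).
\]
The optimal average error, maximized over $P$ and $\nu$, is given by the same expression without $\log N$, and it keeps this order under $(\eps,\delta)$-differential privacy for all $\delta\le\eps/15$. The upper bounds hold whenever the primal and dual shatter functions are both $O(s^d)$.
\end{theorem}

Thus the universe size costs only an additive term, and costs nothing until $N$ reaches $\exp((\eps n)^\theta)$. The hypothesis on the dual shatter function cannot be dropped (Theorem~\ref{thm:dual}).\hfill$\blacksquare$

\medskip\noindent$\bullet$ \emph{(Very large universes)} For still larger $N$, it helps to allow $\delta>0$.

\begin{theorem}\label{thm:approx}
For every $N$-point set $P\subset\R^d$ and $0<\delta\le1/2$, halfspace counting on databases of size $n$ has an $(\eps,\delta)$-differentially private mechanism with worst-case error
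\[
O\Big(\frac{(\eps n)^\theta+\log^*N\cdot\log^{C}(n/\delta)}{\eps}\Big),
\]
where $C$ depends only on $d$.
\end{theorem}

The first term is optimal when $\eps n\le N$ and $\delta\le\eps/15$. For small $\delta$, a dependence on $\log^*N$ is needed even on the line~\cite{BNSV}.\hfill$\blacksquare$

\medskip
We do not claim polynomial running time in Theorems~\ref{thm:main} and~\ref{thm:approx}. Section~\ref{sect:prior} discusses earlier results and Section~\ref{sect:defn} collects tools. The lower bounds are in Section~\ref{sect:lb}, and the three upper bounds are in Sections~\ref{sect:dense}--\ref{sect:approx}. Section~\ref{sect:ext} treats other range spaces.

\section{Prior Work}\label{sect:prior}

Blum, Ligett and Roth~\cite{BLR} and Hardt and Rothblum~\cite{HR} showed that small databases allow error sublinear in $n$ and polylogarithmic in $N$ and $m$. For halfspaces, the large universe bound noted in~\cite{MN} grows with $n$ as $n^{d/(2d+1)}$. Nikolov, Talwar and Zhang~\cite{NTZ} and Nikolov~\cite{Nik15} gave $(\eps,\delta)$-private mechanisms whose \emph{average} error is nearly optimal for any queries and any $n$. These find the right exponent of $n$ for average error, but lose factors polynomial in $\log N$ and do not control worst-case error. Chaining~\cite{BBNS} and random projections~\cite{Nik23} have also been used for average error. We know of no earlier worst-case bound with exponent $\theta$ in a large universe.

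\medskip\noindent\textbf{Pure differential privacy.} For unbounded weights, the geometric mechanisms of~\cite{HT,NTZ} are optimal up to polylogarithmic factors. Our use of log-concave noise descends from Hardt and Talwar~\cite{HT}. For small databases and arbitrary queries, Fitzsimons~\cite{Fit} recently obtained worst-case error $O(\sqrt{n\log N\log m/\eps})$, and Zou~\cite{Zou} achieved it in polynomial time. For halfspaces this is $O(\sqrt{n/\eps}\,\log N)$. Both papers build on multiplicative weights, whereas we iterate the net mechanism of~\cite{BLR}. The case $d=1$ behaves differently from ours; there the binary tree mechanism is optimal~\cite{BDL}.

\medskip\noindent\textbf{Large universes.} Dwork, Naor, Reingold and Rothblum~\cite{DNRR} made $\log N$ an additive term for intervals and axis-parallel boxes, by partitioning each axis. Halfspaces have no such product structure. With $\delta>0$, a $\log^*N$ dependence is known for thresholds~\cite{BNSV,CLNSS}, and for center points and learning halfspaces~\cite{BMNS,NTY}. We use the center point method of the last two papers as a subroutine. Replacing the universe by the cells of a few representative ranges appears in~\cite{BCMNUW}, where the ranges come from public data.

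\medskip\noindent\textbf{Discrepancy and covering.} The exponent $\theta$ comes from the discrepancy bounds of Alexander~\cite{Ale} and Matou\v{s}ek~\cite{Mat95}. It also governs the covering numbers of convex hulls in Hilbert space~\cite{BP,VW}. Lemma~\ref{lm:cover} combines the two arguments to obtain a bound in the maximum norm.

\section{Preliminaries}\label{sect:defn}

Logarithms are natural unless marked. Implicit constants depend only on $d$ and the constants in the shatter function bounds. Let $B$ be the unit ball of $\ell_1$ in $\R^P$, and put
\[
\|z\|_\range=\max_{R\in\range}|z(R)|,\qquad \|z\|_\nu=\big(\E_{R\sim\nu}\,z(R)^2\big)^{1/2}.
\]
Then $\|z\|_\nu\le\|z\|_\range\le\|z\|_1$. For a map $\phi:P\to P$, the vector $\phi x$ is obtained by moving the weight of each $p$ to $\phi(p)$. We often use the estimate
\begin{equation}\label{eq:count}
|\{v\in\Z^M:\|v\|_1\le h\}|\le\binom{2M+h}{h}\le\big(e(1+2M/h)\big)^h .
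\end{equation}

\subsection{Range Counting}

A range space has \emph{primal exponent} $d$, or shatter function $O(s^d)$, if its ranges have $O(s^d)$ distinct traces on any $s$ points. It has \emph{dual exponent} $d$ if any $s$ ranges divide $P$ into $O(s^d)$ cells. Here a \emph{cell} is a maximal set of points of $P$ that none of the $s$ ranges separates. Both properties pass to subsets of $P$, and halfspaces in $\R^d$ have both. A range \emph{splits} a set if it contains some but not all of its points. See~\cite{Mat} for the next two facts in this form.

\begin{fact}[\cite{Hau}]\label{f:pack}
Let $0<\eta\le1$. With primal exponent $d$, for each distribution $\pi$ on $P$ there are $O(\eta^{-d})$ ranges such that every range $R$ has $\pi(R\triangle R')\le\eta$ for one of them, $R'$. With dual exponent $d$, for each distribution on ranges there are $O(\eta^{-d})$ points such that every point is separated from one of them with probability at most $\eta$.
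\end{fact}

\begin{fact}[\cite{CW}]\label{f:path}
With dual exponent $d$, the points can be ordered so that each range separates $O(N^{1-1/d})$ consecutive pairs.
\end{fact}

\subsection{Differential Privacy}

A mechanism $M$ is \emph{$(\eps,\delta)$-private} if $\Pr[M(x)\in S]\le e^\eps\Pr[M(x')\in S]+\delta$ for all events $S$ and all inputs with $\|x-x'\|_1\le1$. It is \emph{$\eps$-private} if $\delta=0$. Both parameters add under adaptive composition. Adding Laplace noise of scale $1/\eps$ to one count is $\eps$-private~\cite{DMNS}. So is the \emph{exponential mechanism}~\cite{MT}, which picks $y$ with probability proportional to $w_y\exp(\eps u(x,y)/2)$, where the $w_y$ are public and $u$ is $1$-Lipschitz in $x$ for the $\ell_1$ norm.

For databases of size $n$ we always clip the answers to $[0,n]$. A failure probability of $O((\eps n)^{-2})$ then adds only $O(1/\eps)$ to the error. Answering $0$ has error at most $n$, which proves the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:approx} when $\eps n=O(1)$. In proving them we therefore assume that $\eps n$ exceeds a large constant. An algorithm that aborts answers $0$.

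\begin{fact}[\cite{MV}]\label{f:sample}
Let $\Psi$ be convex and $L$-Lipschitz on $[-b,b]^N$. One can sample from a density within a factor $e^{\pm\eps}$ of the density proportional to $e^{-\Psi}$ on this cube, using $\mathrm{poly}(N,Lb,\log(1/\eps))$ arithmetic operations and evaluations of $\Psi$.
\end{fact}

\begin{fact}[\cite{CLNSS}; see {\cite[Theorem 8]{NTY}}]\label{f:ip}
Let $X$ be a finite ordered set. For some $q=O(\eps^{-1}\log^*|X|\cdot\log^2(\log^*|X|/\delta))$ there is an algorithm that takes $q$ elements of $X$ and, with probability $1-\delta$, returns an element between their minimum and maximum. It is $(\eps,\delta)$-private with respect to replacing one element.
\end{fact}

\begin{fact}[{\cite[Theorem 3.1]{PREM}}]\label{f:prem}
For any range space and databases of size $n$, there is an $(\eps,\delta)$-private mechanism that, with probability $1-\delta$, estimates every $x(R)$ to within $x(R)/3+\eps^{-1}\log^{O(1)}(nNm/\eps\delta)$.
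\end{fact}

Fact~\ref{f:prem} is stated in~\cite{PREM} for total weight exactly $n$. Padding with a dummy point gives our version.

\subsection{Discrepancy}

\begin{fact}[\cite{Mat95}]\label{f:disc}
With primal exponent $d$, every $S\subseteq P$ has a coloring $\chi\in\{\pm1\}^S$ with $\|\chi\|_\range=O(|S|^\theta)$.
\end{fact}

\begin{fact}[\cite{Ale,CMS}]\label{f:disclb}
For every $s\ge1$ there are a set $P_0\subset\R^d$ of at most $s$ points and a distribution $\nu$ on halfspaces such that $\|\chi\|_\nu=\Omega(s^\theta)$ for all $\chi\in\{\pm1\}^{P_0}$.
\end{fact}

\section{Lower Bounds from Discrepancy and Packing}\label{sect:lb}

The lower bounds use known methods: the reconstruction argument of~\cite{MN} and the packing argument of~\cite{HT}. We give the proofs to obtain the dependence on every parameter.

\begin{lemma}\label{lm:lb}
For all $n,N,\eps$ there are $P$ and $\nu$ on which every $(\eps,\eps/15)$-private mechanism for halfspace counting has average error $\Omega(\min\{n,\min\{\eps n,N\}^\theta/\eps\})$.
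\end{lemma}
\begin{proof}
Let $g=\min\{n,\lceil1/\eps\rceil\}$ and $s=\min\{N,\lfloor n/g\rfloor\}$. It suffices to prove a bound of $\Omega(gs^\theta)$. Take $P_0$ and $\nu$ from Fact~\ref{f:disclb}, and pad $P_0$ to $N$ points.

A \emph{partial coloring} of $S$ is a vector in $\{0,\pm1\}^S$ with at least $|S|/40$ nonzero entries. Let $r$ be the least number such that every nonempty $S\subseteq P_0$ has a partial coloring with $\|\chi\|_\nu\le r$. Using $h$ partial colorings and then Fact~\ref{f:disc}, we color $P_0$ with norm at most $hr+O((39/40)^{h\theta}s^\theta)$. A large constant $h$ gives $r=\Omega(s^\theta)$. Fix a set $S$ that attains $r$.

Run the mechanism on $g\xi$ for a uniform $\xi\in\{0,1\}^S$. Let $\hat\xi\in\{0,1\}^S$ be such that the answers for $g\hat\xi$ are nearest to the output in $L_2(\nu)$. If the error is below $gr/20$, then $\|\xi-\hat\xi\|_\nu<r$ with probability at least $0.99$. So the expected fraction of wrong bits is at most $1/40+1/100$. But $\hat\xi$ is a $(2,1/2)$-private function of $\xi$, by applying the definition $g$ times. Each bit is therefore wrong with probability at least $\frac{1/2}{1+e^2}>0.05$, a contradiction.
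\end{proof}

\begin{lemma}\label{lm:packing}
Let $0,x^1,\dots,x^M$ be databases of size $g$ at pairwise $\|\cdot\|_\range$-distance at least $r$. If $3M>e^{\eps g}$, every $\eps$-private mechanism has worst-case error at least $r/4$.
\end{lemma}
\begin{proof}
Otherwise the output lies in the open ball of radius $r/2$ around the true answers with probability at least $3/4$. These balls are disjoint, so on input $0$ we get $1/4\ge M\cdot\frac34e^{-\eps g}$.
\end{proof}

Apply Lemma~\ref{lm:packing} to the $N$ databases that put weight $g=\min\{n,\lceil(\log N)/\eps\rceil\}$ on one point. This gives worst-case error $\Omega(\min\{n,(\log N)/\eps\})$ for every $P$. With Lemma~\ref{lm:lb}, it proves the lower bounds of Theorem~\ref{thm:main}.

\section{Algorithm for Arbitrary Weights}\label{sect:dense}

Let $\|\cdot\|$ be a seminorm on $\R^P$ with $\|z\|\le\|z\|_1$, and let $K_r=\{z:\|z\|\le r\}$. For $k\ge1$, the \emph{covering radius} $\rho(k)$ is the least $r$ such that $kB$ is covered by at most $e^k$ translates of $K_r$. Discrepancy bounds it by a standard rounding argument.

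\begin{lemma}\label{lm:round}
Assume primal exponent $d$, and let the seminorm be $\|\cdot\|_\range$. For an integer $s\ge1$, every $w\in sB$ is within $O(s^\theta)$ of an integer vector in $sB$. Consequently $\rho(k)=O(k^\theta\log(2+N/k))$.
\end{lemma}
\begin{proof}
Truncate $w$ towards zero to a dyadic vector, at arbitrarily small cost. Suppose $w\in2^{-i}\Z^P\cap sB$ with $i\ge1$. The set $S$ on which $2^iw$ is odd has at most $2^is$ points. Color it with $\chi$ from Fact~\ref{f:disc}. The vectors $w\pm2^{-i}\chi$ lie in $2^{-i+1}\Z^P$, and their $\ell_1$ norms average to $\|w\|_1$, so one of them is in $sB$. Repeating this costs $\sum_{i\ge1}O(2^{-i}(2^is)^\theta)=O(s^\theta)$.

Now let $L=\log(2+N/k)$ and $s=\lfloor ck/L\rfloor$ for a small constant $c$. If $s=0$, then $\rho(k)\le k=O(L)$. Otherwise $sB$ has at most $e^k$ integer points by~\eqref{eq:count}, and scaling by $k/s$ gives $\rho(k)=O(ks^{\theta-1})=O(k^\theta L)$.
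\end{proof}

Given privacy budgets $\eps_0,\dots,\eps_J>0$ of sum at most $\eps$, define
\[
t_j=\frac{2^{j+3}}{\eps_j},\qquad
r_j=\sum_{i=j+1}^J\frac{8\rho(2^i)}{\eps_i},\qquad
D_j(z)=\min_{u\in K_{r_j}}\|z-u\|_1 .
\]
Any upper bound on $\rho$ may be used in place of $\rho$. Each $D_j$ is even, convex and $1$-Lipschitz in $\ell_1$, and $\|z\|\le r_j+D_j(z)$. Scaling the cover of $2^jB$ to a cover of $t_jB$ gives, for $j\ge1$, a public set $Y_j$ with
\begin{equation}\label{eq:step}
|Y_j|\le e^{2^j}\qquad\text{and}\qquad\{z:D_j(z)\le t_j\}\subseteq Y_j+K_{r_{j-1}} .
\end{equation}
One should think of $D_j(z)$ as the mass of $z$ that is not yet known to have small discrepancy.

\begin{algorithm}[ht]
\caption{\textsc{TiltedNoise}$(x,\eps)$}\label{alg:noise}
\begin{enumerate}
\item Set $J=\lceil\log_2N\rceil$, $\eps_0=\eps/2$, and $\eps_j=c\eps2^{-\theta(J-j)/2}$ for $1\le j\le J$, where the constant $c$ makes the sum at most $\eps$. Use the bound on $\rho$ from Lemma~\ref{lm:round}.
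\item Sample $Z\in\R^P$ with density proportional to $e^{-\Psi}$, where $\Psi(z)=\eps_J\|z\|_1+\sum_{j<J}\eps_jD_j(z)$.
\item Output the range counts of $x+Z$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[\textbf{Privacy and Utility}]\label{lm:noise}
Algorithm~\ref{alg:noise} is $\eps$-private and has worst-case error $O(N^\theta/\eps)$.
\end{lemma}
\begin{proof}
Privacy holds because $\Psi$ is $\eps$-Lipschitz in $\ell_1$.

Define probability measures $\mu_J\propto e^{-\eps_J\|z\|_1}$ and $\mu_{j-1}\propto e^{-\eps_{j-1}D_{j-1}}\mu_j$. They are even and log-concave, and $Z\sim\mu_0$. We show by downward induction that $\mu_j(D_j\le t_j)\ge1/2$. For $j=J$ this is Markov's inequality, as $\E\|z\|_1=N/\eps_J\le t_J/8$.

Assume the claim for $j\ge1$, and write $K=K_{r_{j-1}}$. By~\eqref{eq:step}, some $y$ has $\mu_j(y+K)\ge e^{-2^j}/2$. Log-concavity and symmetry give Anderson's inequality
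\[
\mu_j(K)\ge\sqrt{\mu_j(y+K)\,\mu_j(-y+K)}=\mu_j(y+K).
\]
Since $D_{j-1}$ vanishes on $K$, the normalizing constant of $\mu_{j-1}$ is at least $e^{-2^j}/2$. Hence
\[
\mu_{j-1}(D_{j-1}>t)\le2\exp(2^j-\eps_{j-1}t).
\]
At $t=t_{j-1}$ the right side is $2e^{-3\cdot2^j}<1/2$, which completes the induction.

The same inequality for $j=1$ gives $\Pr[\|Z\|_\range>r_0+t]\le2e^{2-\eps t/2}$. Finally, by Lemma~\ref{lm:round},
\[
r_0=O\Big(\frac{N^\theta}{\eps}\sum_{i\ge0}(i+1)2^{-\theta i/2}\Big)=O(N^\theta/\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
It remains to sample efficiently while keeping $\delta=0$. Each $D_j(z)$ is the value of a linear program of size polynomial in $N$. Let $f$ be the density of $Z$, and let $h$ be the density proportional to $e^{-\eps_J\|z\|_1/2}$. Since $\eps_J\|z\|_1\le\Psi(z)\le\eps\|z\|_1$ and $\eps_J=c\eps$, we have $f/h\le e^{O(N)-\eps_J\|z\|_1/2}$. So $f\le\eps N^{-2}h$ outside a cube $[-b,b]^N$ with $b=O((N+\log(1/\eps))/\eps)$.

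With probability $1-N^{-2}$ sample on this cube by Fact~\ref{f:sample}, and otherwise sample from $h$. The resulting density is everywhere within a factor $e^{\pm O(\eps)}$ of $(1-N^{-2})f+N^{-2}h$, whose logarithm is $\eps$-Lipschitz. The mechanism is thus $O(\eps)$-private. The component $h$ contributes $O(\eps^{-2})$ to the squared error. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Algorithm for Small Databases}\label{sect:small}

We first turn covering bounds into a mechanism for small databases. We then sharpen Lemma~\ref{lm:round}, and finally reduce the universe to size $(\eps n)^{O(1)}$.

\subsection{Selecting from Covers}

\begin{lemma}\label{lm:select}
Suppose $\rho(k)\le ak^\theta+\Lambda$ for all $k\ge1$, where $\Lambda\ge1$. There is an $\eps$-private mechanism that, on a database $x$ of size $n$, outputs $\hat x$ such that with probability $1-(\eps n)^{-2}$,
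\[
\|x-\hat x\|=O\Big(\frac{a(\eps n)^\theta+\Lambda\log^2(\eps n)}{\eps}\Big).
\]
\end{lemma}
\begin{proof}
Take $J=\lceil\log_2(\eps n)\rceil$, $j_0=\lceil\log_2(2\log(\eps n))\rceil$, and $\eps_j=c\eps(2^{-\theta(J-j)/2}+1/J)$, with $c$ small enough that the budgets sum to at most $\eps$. Put $z_J=x$. For $j=J,\dots,j_0+1$, choose $y_j\in Y_j$ with probability proportional to
\[
\exp\big(-\eps_{j-1}D_{j-1}(z_j-y_j)/2\big),
\]
and set $z_{j-1}=z_j-y_j$. Output $\hat x=\sum_jy_j$. Given the earlier choices, each score is $1$-Lipschitz in $x$, so the mechanism is $\eps$-private.

Initially $D_J(z_J)\le n\le t_J$. If $D_j(z_j)\le t_j$, then by~\eqref{eq:step} some $y\in Y_j$ has $D_{j-1}(z_j-y)=0$. So $D_{j-1}(z_{j-1})>t_{j-1}$ with probability at most $|Y_j|e^{-\eps_{j-1}t_{j-1}/2}\le e^{-2^j}$. These probabilities sum to at most $e^{-2^{j_0}}\le(\eps n)^{-2}$. If no step fails, then $\|x-\hat x\|=\|z_{j_0}\|\le r_{j_0}+t_{j_0}$. Here $r_{j_0}=O((a(\eps n)^\theta+\Lambda J^2)/\eps)$ and $t_{j_0}=O(J^2/\eps)$.
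\end{proof}

\subsection{A Sharper Covering Bound}

The first lemma is a variant of the argument of Ball and Pajor~\cite{BP}; see also~\cite[Theorem 2.6.9]{VW}.

\begin{lemma}\label{lm:hilbert}
Let $F$ be a finite set in a Euclidean space. Suppose that for each $\eta\le1$ it is covered by $O(\eta^{-2d})$ balls of radius $\eta$. Let $s$ be a power of two and $u\ge1$. Then the averages of $s$ elements of $F$, with repetition allowed, are covered by $e^{O(su)}$ balls of radius $O(2^{-u}s^{\theta-1})$.
\end{lemma}
\begin{proof}
For $0\le\ell\le L=\log_2s$, let $F_\ell$ be the centers of a cover of radius $\eta_\ell=s^{-1/(2d)}2^{-u-\ell}$. Then $|F_\ell|=O(s2^{2d(u+\ell)})$. For $f\in F$, let $f_L\in F_L$ be nearest to $f$, and let $f_{\ell-1}\in F_{\ell-1}$ be nearest to $f_\ell$. An average of $s$ elements $f$ is within $\eta_L$ of the average of the sums $f_0+\sum_{\ell\ge1}(f_\ell-f_{\ell-1})$.

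Record the average of the $f_0$ exactly. The differences at level $\ell\ge1$ take at most $|F_\ell|$ values, each of norm at most $2\eta_{\ell-1}$ (we discard balls that miss $F$). By random sampling, their average is within $2\eta_{\ell-1}/\sqrt{s2^{-\ell}}$ of an average of $s2^{-\ell}$ of them. Record such an average. The total error is $O(\eta_0/\sqrt s)=O(2^{-u}s^{\theta-1})$. By~\eqref{eq:count}, the logarithm of the number of records is $\sum_\ell O(s2^{-\ell}(u+\ell))=O(su)$.
\end{proof}

For the maximum norm we decompose the ranges into levels, as in~\cite{Mat95,MN}. At each level we approximate most of the counts and list the exceptions.

\begin{lemma}\label{lm:cover}
Assume primal and dual exponent $d$. Then $\rho(k)=O(k^\theta)$ for $\|\cdot\|_\nu$, and $\rho(k)=O(k^\theta+\log^2N)$ for $\|\cdot\|_\range$.
\end{lemma}
\begin{proof}
For $\|\cdot\|_\nu$, let $F\subset L_2(\nu)$ consist of $0$ and the functions $R\mapsto\pm1_R(p)$ for $p\in P$. By Fact~\ref{f:pack} it satisfies the hypothesis of Lemma~\ref{lm:hilbert}. By Lemma~\ref{lm:round}, the answers for any $w\in B$ are within $O(s^{\theta-1})$ of an average of $s$ elements of $F$. Take $u=1$ and $s$ a small multiple of $k$; bounded $k$ is trivial.

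For $\|\cdot\|_\range$ we prove the following claim.
\begin{quote}
If $k=2^{di_0}$ for an integer $i_0\ge1$ and $\alpha=k^{\theta-1}$, then the probability vectors on $P$ are covered by $\exp O(k+\alpha^{-1}\log^2N)$ sets of diameter $O(\alpha)$.
\end{quote}
After adding a dummy point that lies in no range, each $w\in B$ has the same range counts as a difference of two probability vectors. So the claim extends to $B$. Given $k'$, take the largest such $k$ for which the claimed bound is at most $e^{k'}$. If there is none, then $\rho(k')\le k'=O(\log^2N)$. Otherwise $k=\Omega(k')$ or $\alpha^{-1}=\Omega(k'/\log^2N)$, and $\rho(k')=O(k'\alpha)$ gives the lemma.

\emph{A reference measure.} Let $\mu$ be a probability vector, and let $\pi$ be the empirical measure of $O(\alpha^{-1}\log N)$ samples from $\mu$. By the Chernoff bound, with positive probability
\begin{equation}\label{eq:ref}
\mu(R\triangle R')\le2\pi(R\triangle R')+\alpha\qquad\text{for all }R,R'\in\range .
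\end{equation}
There are $\exp O(\alpha^{-1}\log^2N)$ possible $\pi$. Fix one, and consider only those $\mu$ that satisfy~\eqref{eq:ref}.

\emph{The levels.} For $0\le i\le I=\lceil\log_2(1/\alpha)\rceil$, let $\mathcal S_i$ be the family of ranges given by Fact~\ref{f:pack} for $\pi$ and $\eta=2^{-i}$. Give each $R\in\mathcal S_i$ a nearest parent $R'\in\mathcal S_{i-1}$, with $R'=\emptyset$ if $i=0$. Let $\T_i$ be the list of functions $1_R-1_{R'}$. Then $|\T_i|=O(k2^{d(i-i_0)})$, and $\mu(f^2)=O(2^{-i})$ for $f\in\T_i$. For each range $R$, following parents gives $f_i\in\T_i$, independent of $\mu$, with $|\mu(R)-\sum_i\mu(f_i)|\le3\alpha$.

Fix $i$, and put $j=|i-i_0|$ and $\Delta=\alpha2^{-j/8}$. We will cover the vectors $(\mu(f))_{f\in\T_i}$ by $\exp O(k(j+1)2^{-j/2})$ cubes of side $4\Delta$. Summing the sides and the exponents over $i$ then proves the claim.

\emph{Sampling.} Let $s=k2^{-\lfloor j/2\rfloor}$. If $i\le i_0$, then $2^i,2^j\le k^{1/d}$. If $i>i_0$, then $2^i\le2k^{1-\theta}$ and $2^j\le2k^\theta$. In both cases $2^j\le k$ and $s=\Omega(2^i)$. Let $\hat\mu$ be the empirical measure of $s$ samples from $\mu$, and put $a_f=(\mu(f)-\hat\mu(f))/\Delta$. With $q=8(d+1)$, Bernstein's inequality gives
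\[
(\E|a_f|^q)^{1/q}=O\Big(\frac{\sqrt{2^{-i}/s}+1/s}{\Delta}\Big)=O\big(2^{(i_0-i)/2+3j/8}\big).
\]
For $i\le i_0$ this yields $\E\sum_f|a_f|=O(k2^{-dj+j})$. For $i>i_0$ it yields $\E\sum_f|a_f|^q=O(k2^{dj-qj/8})$. Both are $O(k2^{-j})$. As $\lfloor|a|\rfloor\le\min\{|a|,|a|^q\}$, we can fix a sample with $\sum_f\lfloor|a_f|\rfloor=O(k2^{-j})$.

\emph{Describing the sample.} Let $F=\{(f(p))_{f\in\T_i}:p\in P\}$, with the root mean square norm. Choose a random $f\in\T_i$ and then one of its two defining sets at random. The squared distance between the vectors of two points is at most four times the probability that this set separates them. By Fact~\ref{f:pack}, Lemma~\ref{lm:hilbert} applies to $F$. Use it with $u=(d+1)(j+1)$. Then $(\hat\mu(f))_f$ is within $O(2^{-u+j/2}\alpha)$ of one of $e^{O(su)}$ centers $y$, which do not depend on $\mu$. For $b_f=(\hat\mu(f)-y_f)/\Delta$ we get
\[
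\sum_f\lfloor|b_f|\rfloor\le\sum_fb_f^2=O(k2^{dj-2u+5j/4})=O(k2^{-j}).
\]

\emph{The exceptions.} Round $a_f$ and $b_f$ towards zero and let $v_f$ be the sum of the results. Then $|\mu(f)-y_f-\Delta v_f|\le2\Delta$ for every $f$, and $\|v\|_1=O(k2^{-j})$. By~\eqref{eq:count} there are $\exp O(k(j+1)2^{-j})$ such integer vectors $v$. The points $y+\Delta v$ are the centers of the required cubes.
\end{proof}

\subsection{Shrinking the Universe}

We collapse short blocks of a spanning path to single points. This is harmful only for ranges whose split blocks carry much weight, so we privately choose some blocks to leave intact.

\begin{lemma}\label{lm:shrink}
Assume primal and dual exponent $d$, and let $\eps'\le\eps$. On a database $x$ of size $n$, one can $\eps'$-privately choose $\phi:P\to P$ such that with probability $1-2/N$,
\[
|\phi(P)|=O\big((\eps n+\log N)N^{1-1/(2d)}\big)\qquad\text{and}\qquad\|x-\phi x\|_\range=O\big((\log N)/\eps'\big).
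\]
\end{lemma}
\begin{proof}
Cut the order of Fact~\ref{f:path} into blocks of $\lceil N^{1/(2d)}\rceil$ points, the last possibly shorter. Let $T_R$ be the union of the blocks split by $R$, so $|T_R|=O(N^{1-1/(2d)})$. For $\Sigma\subseteq\range$ let $U_\Sigma=\bigcup_{R\in\Sigma}T_R$. Choose $\Sigma$ with probability proportional to
\[
w(\Sigma)=m^{-|\Sigma|}\exp\big(\eps'x(U_\Sigma)/2\big).
\]
This is an exponential mechanism. Let $\phi$ fix the points of $U_\Sigma$ and send every other point to the first point of its block.

Since $w(\emptyset)=1$, we have $\E e^{|\Sigma|}\le e^{\eps n/2}(1+e/m)^m$. So $|\Sigma|\le\eps n+3+\log N$ with probability $1-1/N$, which bounds $|\phi(P)|$.

Let $\tau=2\log(m^2N)/\eps'$. If $x(T_R\setminus U_\Sigma)>\tau$, then $R\notin\Sigma$ and $w(\Sigma)\le me^{-\eps'\tau/2}w(\Sigma\cup\{R\})$. Adding $R$ is injective on such $\Sigma$, so this event has probability at most $1/(mN)$. With probability $1-1/N$ it occurs for no $R$. Any point $p$ that $R$ separates from $\phi(p)$ lies in $T_R\setminus U_\Sigma$, so then $\|x-\phi x\|_\range\le\tau$.
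\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
If $N\le\eps n$, use Theorem~\ref{thm:dense}. Otherwise, Lemmas~\ref{lm:select} and~\ref{lm:cover} give average error $O((\eps n)^\theta/\eps)$.

For worst-case error, let $\gamma=1-1/(4d)$ and let $C$ be a large constant. In step $i=0,1,\dots$, if the current universe has size $N_i>(C\eps n)^{4d}$, apply Lemma~\ref{lm:shrink} with $\eps'=c\eps\gamma^{i/2}$ and pass to $\phi(P)$ and $\phi x$. Abort unless $N_{i+1}\le N_i^\gamma$; this inequality holds when the lemma succeeds. Moving weights by a released map does not increase $\ell_1$ distances. So for small $c$ the steps together are $(\eps/2)$-private.

The steps fail with probability at most $\sum_i2/N_i=O((\eps n)^{-2})$. As $\log N_i\le\gamma^i\log N$, their errors sum to $\sum_iO(\gamma^{i/2}(\log N)/\eps)=O((\log N)/\eps)$. The final universe has size $(\eps n)^{O(1)}$. On it, Lemmas~\ref{lm:select} and~\ref{lm:cover} with budget $\eps/2$ give error $O(((\eps n)^\theta+\log^4(\eps n))/\eps)=O((\eps n)^\theta/\eps)$.
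\end{proof}

\section{Algorithm for Very Large Universes}\label{sect:approx}

To prove Theorem~\ref{thm:approx}, we shrink the universe by privately building a weak net of polynomial size.

\subsection{Nets for Wedges}

An \emph{open halfspace} is a set $\{h>0\}$ with $h$ affine, possibly constant. A \emph{wedge} is an intersection of two open halfspaces. A finite set $V\subset\R^d$ is a \emph{$t$-net} for $x$ if every wedge disjoint from $V$ has weight at most $t$. Let $\kappa=(d+1)^2$. The next lemma is a form of the halfspace containers of~\cite{BKMS}.

\begin{lemma}\label{lm:cont}
For each finite $V$ there is a set $G(V)$ of $(|V|+2)^{O(1)}$ open halfspaces, with $G(\emptyset)=\{\R^d\}$, that has the following properties. Let $\W(V)$ consist of the intersections of two members of $G(V)$, possibly equal, that are disjoint from $V$.
\begin{enumerate}
\item Every wedge disjoint from $V$ is covered by at most $\kappa$ members of $\W(V)$.
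\item If $V$ is a $t$-net, the cells of $G(V)$ split by any one halfspace have total weight at most $\kappa t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $V=\emptyset$ is trivial. Otherwise, for each open halfspace $H$, consider the cone of affine functions that are nonpositive on $V\setminus H$. There are polynomially many such cones in $\R^{d+1}$, each with polynomially many generators $g$. Let $G(V)$ consist of all the sets $\{g>0\}$. By Carath\'eodory's theorem, the function defining $H$ is a nonnegative combination of $d+1$ generators of its cone. So $H$ is covered by $d+1$ members $H_i\in G(V)$ with $H_i\cap V\subseteq H$. Doing this for both halfspaces of a wedge proves claim 1.

For claim 2, as $P$ is finite, there are disjoint open halfspaces $H^+,H^-$ containing the points of $P$ inside and outside the given halfspace. A split cell meets some $H_i^+$ and some $H_j^-$, so it lies in $H_i^+\cap H_j^-$. These $\kappa$ wedges are disjoint from $V$.
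\end{proof}

We may assume $\log^*N\le n$, since otherwise answering $0$ suffices. Put
\[
\lambda=\lceil\log(n/\delta)\rceil,\qquad\zeta=e^{-\lambda^2},\qquad\eps'=\eps\lambda^{-C_1},\qquad t_*=\eps^{-1}\lambda^{C_2}\log^*N .
\]
The constant $C_1$ is large in terms of $d$, and $C_2$ is large in terms of $C_1$. Exponents written $O(1)$ depend on neither. Since $\eps n$ is large, so is $\lambda$.

We run the Laplace mechanism with parameter $\eps'$, and Facts~\ref{f:ip} and~\ref{f:prem} with parameters $(\eps',\zeta)$. A procedure is \emph{cheap} if it is $(\lambda^{O(1)}\eps',\lambda^{O(1)}\zeta)$-private. A probability is \emph{negligible} if it is $e^{-\Omega(\lambda^{3/2})}$. A union of $e^{O(\lambda)}$ negligible events is negligible.

The \emph{depth} of $z\in\R^d$ is the least weight of a closed halfspace containing $z$. The next lemma is essentially due to Nissim, Tsfadia and Yan~\cite{NTY}, following~\cite{BMNS}. We repeat the argument to fix the parameters.

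\begin{lemma}\label{lm:deep}
There is a cheap procedure that, if $t_*/\lambda^3\le\|x\|_1\le n$, finds a point of depth at least $\|x\|_1/(2d+2)$, except with negligible probability.
\end{lemma}
\begin{proof}
Let $q=O(\lambda^4\log^*N/\eps')$ be the number in Fact~\ref{f:ip} for $|X|=2^{2^N}$. Assign each unit of weight independently to one of $q$ groups. Let $\eta=1/(4d(d+1))$. By the Chernoff bound, outside a negligible event, $q$ times the weight of any group in any halfspace $H$ is within $\eta\|x\|_1$ of $x(H)$.

Depth equals $\min\{x(P\setminus S):S\subseteq P,\ z\notin\conv S\}$. It therefore depends on $z$ only through the family $\{S:z\in\conv S\}$, which has at most $2^{2^N}$ values. We fix the coordinates of the output one at a time. In the flat given by the coordinates already fixed, take one public candidate for each such family that occurs. Each group selects a candidate that is deepest for its own weights. Fact~\ref{f:ip}, applied to the next coordinate of the $q$ selections, gives the next coordinate of the output. A unit of weight affects one group only, so the procedure is cheap.

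Each selection has depth within $2\eta\|x\|_1$ of the maximum on the flat. Points of at least a given depth form a convex set, so each step lowers the maximum by at most $2\eta\|x\|_1$. Initially the maximum is at least $\|x\|_1/(d+1)$, by the center point theorem.
\end{proof}

The greedy construction of weak nets~\cite{ABFK} now gives a coarse net.

\begin{lemma}\label{lm:coarse}
Let $t_*\le t\le n$. There is a cheap procedure that outputs a set $V$ of $\lambda^{O(1)}$ points. If $\|x\|_1\le t$, then except with negligible probability $V$ is a $(t/\lambda^2)$-net, and $V=\emptyset$ if $x=0$.
\end{lemma}
\begin{proof}
Let $\tau=t/(3\kappa\lambda^2)$ and start with $V=\emptyset$. Estimate $x(W)$ for all $W\in\W(V)$ with Laplace noise; the errors are at most $\tau$ outside a negligible event. If all estimates are at most $2\tau$, stop. Then $V$ is a $3\kappa\tau$-net by Lemma~\ref{lm:cont}. Otherwise take a wedge $W$ with a larger estimate, so that $x(W)\ge\tau$. Apply Lemma~\ref{lm:deep} to $x|_W$, add the resulting point $z$ to $V$, and repeat.

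By the $\eps$-net theorem (see~\cite{Mat}), for some $s=s(d)$, a sample of $s$ points from $x|_W$ meets every closed halfspace containing $z$ with probability at least $1/2$. In that case $z$ lies in the convex hull of the sample. This hull lies in $W$, so it missed the old $V$. Each step thus raises by at least $\frac12(\tau/t)^s$ the probability that the hull of $s$ samples from $x$ meets $V$. So we may halt after $2(t/\tau)^s+1=\lambda^{O(1)}$ steps, and the procedure is cheap.
\end{proof}

\subsection{Refining a Net}

Given a $t$-net $V$, call the members of $\W(V)$ \emph{zones}. Computing a coarse net in every zone would improve $V$, but a point may lie in polynomially many zones, which is too costly for privacy. Algorithm~\ref{alg:refine} processes only about $\lambda^2$ random zones at each point. As in the sampling technique of Clarkson and Shor~\cite{CS}, the cells they produce also serve most of the other zones.

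\begin{algorithm}[ht]
\caption{\textsc{Refine}$(x,V,t)$}\label{alg:refine}
Set $\zones=\W(V)$ and $\sigma=t/(2\kappa^2)$. Repeat the following round $\lambda^2$ times, or until $\zones$ is empty. Then return $V$.
\begin{enumerate}
\item Let $\deg(p)=|\{Z\in\zones:p\in Z\}|$, and $P_i=\{p:2^i\le\deg(p)<2^{i+1}\}$ for $0\le i\le\log_2|\zones|$.
\item Select each pair $(Z,i)$ independently with probability $\min\{1,\lambda^22^{-i}\}$. Abort if some $p\in P$ lies in $Z\cap P_i$ for more than $4\lambda^2$ selected pairs.
\item For each selected pair, run Lemma~\ref{lm:coarse} on $x|_{Z\cap P_i}$ to obtain $V_{Z,i}$. Add to $V$ one point from each cell of the union of the resulting families $G(V_{Z,i})$.
\item Estimate $x(Z\cap W)$ for all $Z\in\zones$ and $W\in\W(V)$ by Fact~\ref{f:prem}, taking the cells of these sets as the universe. Keep $Z$ in $\zones$ only if one of its estimates exceeds $\sigma/2$.
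\end{enumerate}
\end{algorithm}

\begin{lemma}[\textbf{Privacy}]\label{lm:refpriv}
Algorithm~\ref{alg:refine} is cheap.
\end{lemma}
\begin{proof}
Regard $V$, $\zones$ and the selected pairs as released. Steps 1 and 2 do not look at $x$. A change in $x_p$ alters the input of at most $4\lambda^2$ of the independent runs in step 3, and of the one run in step 4. There are at most $\lambda^2$ rounds.
\end{proof}

\begin{lemma}[\textbf{Utility}]\label{lm:refutil}
Let $t_*\le t\le n$, and let $V$ be a $t$-net of size $e^{O(\lambda)}$. Except with negligible probability, Algorithm~\ref{alg:refine} returns a $(t/2)$-net and adds at most $(n\lambda)^{O(1)}$ points. The last exponent does not depend on the initial size of $V$.
\end{lemma}
\begin{proof}
\emph{Sizes.} In a round, at most $4\lambda^2n$ selected pairs have nonzero input, and the others return the empty set. So step 3 uses $n\lambda^{O(1)}$ halfspaces and adds $(n\lambda)^{O(1)}$ points. All families of sets, and their numbers of cells, therefore stay of size $e^{O(\lambda)}$. Each point lies in at most $2\lambda^2$ selected sets in expectation. A Chernoff bound for each cell of $\zones$ shows that aborting is negligible.

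For large $C_2$, the additive error in step 4 is at most $\sigma/12$. So a discarded zone has $x(Z\cap W)\le\sigma$ for all $W\in\W(V)$, and a kept zone has $x(Z\cap W)\ge\sigma/4$ for some $W\in\W(V)$.

\emph{Progress.} We show that each round halves $\Phi=\sum_{Z\in\zones}x(Z)=\sum_px_p\deg(p)$. For the analysis, draw $V_{Z,i}$ for \emph{all} pairs before making the selection. Since $x(Z)\le t$, we may assume that each is a $(t/\lambda^2)$-net for its input.

For $p\in P_i$ and $v\in P$, call a zone $Z\ni p$ \emph{bad for $(p,v)$} if $p$ and $v$ lie in different cells of $G(V_{Z,i})$. If more than $\deg(p)/\sqrt\lambda$ zones are bad for $(p,v)$, the probability that none of their pairs $(Z,i)$ is selected is at most $e^{-\lambda^{3/2}}$. There are at most $n$ points $p$ of positive weight. The point $v$ matters only through its cell in the union of all the families $G(V_{Z,i})$, and there are $e^{O(\lambda)}$ such cells. So outside a negligible event, every $(p,v)$ with $x_p>0$ and that many bad zones has a selected bad zone.

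Let $v(p)$ be the point added in step 3 from the cell of $p$. No selected zone is bad for $(p,v(p))$. Hence at most $\deg(p)/\sqrt\lambda$ zones are bad for $(p,v(p))$ when $x_p>0$. Let $b(Z)$ be the total weight of the points $p$ such that $Z$ is bad for $(p,v(p))$. We have shown that $\sum_Zb(Z)\le\Phi/\sqrt\lambda$.

Now let $Z$ be kept, with $x(Z\cap W)\ge\sigma/4$. For $p\in Z\cap W\cap P_i$ we have $v(p)\notin W$, because $W$ is disjoint from $V$. So either $Z$ is bad for $(p,v(p))$, or one of the two halfspaces of $W$ splits the cell of $p$ in $G(V_{Z,i})$. By Lemma~\ref{lm:cont}, points of the second kind have weight at most $2\kappa t/\lambda^2$ for each of the $O(\lambda)$ values of $i$. This is at most $\sigma/8$ in total. Therefore $b(Z)\ge\sigma/8\ge x(Z)/(16\kappa^2)$. The new value of $\Phi$ is at most $16\kappa^2\Phi/\sqrt\lambda\le\Phi/2$.

\emph{Conclusion.} Initially $\Phi=e^{O(\lambda)}$, and a kept zone has weight at least $1$. So all zones are discarded within $\lambda^2$ rounds. Let $W^*$ be a wedge disjoint from the final $V$. It is covered by $\kappa$ of the original zones. For each such zone $Z$, it is also covered by $\kappa$ members of the family $\W(V)$ that was current when $Z$ was discarded. Thus $x(W^*)\le\kappa^2\sigma=t/2$.
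\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Start with the $n$-net $\emptyset$, and apply Algorithm~\ref{alg:refine} with $t=n,n/2,\dots$ as long as $t\ge t_*$. There are $O(\lambda)$ applications. By Lemma~\ref{lm:refpriv}, they are together $(\eps/2,\delta)$-private for large $C_1$. By Lemma~\ref{lm:refutil}, with probability at least $1-n^{-2}$ they produce a $t_*$-net $V$ of size $e^{O(\lambda)}$.

Let $\phi$ send each cell of $G(V)$ to one of its points. Then $|\phi(P)|=e^{O(\lambda)}$, and $\|x-\phi x\|_\range\le\kappa t_*$ by Lemma~\ref{lm:cont}. Apply Lemmas~\ref{lm:select} and~\ref{lm:cover} to $\phi x$ with budget $\eps/2$. The total error is $O(t_*+((\eps n)^\theta+\lambda^4)/\eps)$.
\end{proof}

\section{Extensions}\label{sect:ext}

Lemmas~\ref{lm:round} and~\ref{lm:noise} use the range space only through Fact~\ref{f:disc}. Fix $0<\vartheta<1$, and consider any range space in which every $s$ points have discrepancy $O(s^\vartheta)$. The same proofs give an $\eps$-private mechanism with worst-case error $O(N^\vartheta/\eps)$.

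Suppose next that only the primal exponent is $d$. The dual exponent is then some other constant~\cite{Mat}, which is enough to shrink the universe as in Section~\ref{sect:small}. Using Lemma~\ref{lm:round} in place of Lemma~\ref{lm:cover} gives worst-case error $O(((\eps n)^\theta\log(2+\eps n)+\log N)/\eps)$. Some logarithmic loss is unavoidable, already for $d=2$, where $\theta=1/4$.

\begin{theorem}\label{thm:dual}
For infinitely many $n$ there is a range space with shatter function $O(s^2)$ and $N\le n^2$ on which every $1$-private mechanism for databases of size $n$ has worst-case error $\Omega(n^{1/4}\sqrt{\log n})$.
\end{theorem}
\begin{proof}
Let $q$ be large. Give each of $N=q^3$ points $p$ an independent uniform function $f_p:[q]\to[q]$. The $q^2$ ranges are $R_{ab}=\{p:f_p(a)=b\}$.

Fix $s$ points. If $s\le q^{1/6}$, the probability that $8s$ ranges each contain three of them is at most $(q^2s^3q^{-3})^{8s}\le q^{-4s}$. If $s>q^{1/6}$, the probability that $6s^2$ ranges each contain two of them is at most $\binom{q^2}{6s^2}(s/q)^{12s^2}\le(e/6)^{6s^2}$. By a union bound, the shatter function is $O(s^2)$ with probability $1-o(1)$.

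Let $h=\lfloor q^2/\log q\rfloor$. By the Gilbert--Varshamov bound for words in $[q]^h$, we can fix in advance $M=\lceil e^{q^2/3}\rceil$ sets $A\subset P$ of size $h$ with $|A\setminus A'|\ge h/2$ for distinct $A,A'$. For one pair, condition on the functions of all but $\lceil h/2\rceil$ points, chosen in $A\setminus A'$. For each $a$, the counts of these points in $R_{a1},\dots,R_{aq}$ are multinomial. Viewing them as Poisson variables conditioned on their sum shows that each outcome has probability at most $O(\sqrt h)\,(C\sqrt{q/h})^q$. So, for a small constant $c$, the counts of $A$ and $A'$ agree to within $c\sqrt{h/q}$ on all these $q$ ranges with probability at most $e^{-q}$. Different $a$ are independent, and $M^2e^{-q^2}=o(1)$. With probability $1-o(1)$, all pairs are therefore at distance at least $c\sqrt{h/q}$. Each set is also at distance at least $h/q$ from $0$.

Give the points of each set weight $g=\lfloor(\log q)/4\rfloor$, and let $n=gh\le q^2/4$. Lemma~\ref{lm:packing} gives error $\Omega(g\sqrt{h/q})=\Omega(n^{1/4}\sqrt{\log n})$.
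\end{proof}

\section{Concluding Remarks}

In every fixed dimension $d\ge2$, the error of halfspace counting under pure differential privacy is now determined up to constant factors, for all database and universe sizes. Two questions remain. The first is whether the bound of Theorem~\ref{thm:main} can be attained in polynomial time when $N\gg\eps n$. The second is the exact order of the second term in Theorem~\ref{thm:approx}, where we have not tried to minimize the power of $\log(n/\delta)$.

\end{document}
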